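\documentclass{amsart}
\usepackage{amssymb,hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bz}{\boldsymbol{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A H\"older theorem for topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the genus expansion of the topological recursion satisfies an algebraic differential equation in $\hbar$. For an algebraic spectral curve of any genus with simple ramification, the series $\sum_g\hbar^{2g-1}W_{g,1}(z)$ at a very general point $z$ is differentially algebraic if and only if the curve has genus zero and $y\,dx$ is exact up to a form pulled back from the $x$-line. It is differentially transcendental for Weil--Petersson volumes, Hurwitz numbers and mirror curves. We also prove that a generic quantum curve, of any order and genus, generates all the differential relations in $x$ and $\hbar$ between its WKB series. Finally, in genus zero, the wave-function of an integration divisor satisfies a linear differential equation exactly when its charge is an integer.
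\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological recursion \cite{EO} computes an invariant of genus $g$ from invariants of lower genus with more and more marked points. For a few spectral curves the extra points can be eliminated. The best known case is pure gravity, where the Painlev\'e~I equation gives a recursion on the genus alone. A recursion of this kind comes from an algebraic differential equation in the parameter $\hbar$ that counts the genus. In this paper we find all the spectral curves for which the one-point function satisfies such an equation.

\subsection{Topological recursion and genus expansion}

A spectral curve $(\Sigma,x,y)$ gives rise to meromorphic differentials $W_{g,n}$ on $\Sigma^n$. We study the formal series
\begin{equation}\label{eq:W}
\cW(z)=\sum_{g\geq1}\hbar^{2g-1}W_{g,1}(z).
\end{equation}
After fixing a point $z$ and a local coordinate, this is an element of $\C[[\hbar]]$. Throughout, we write $\delta=d/d\hbar$ and $\partial=d/dx$.

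\begin{defin}
A series $f\in\C((\hbar))$ is \emph{differentially algebraic} if $Q(\hbar,f,\delta f,\dots,\delta^mf)=0$ for some non-zero polynomial $Q$. Otherwise it is \emph{differentially transcendental}.
\end{defin}

The model for results of differential transcendence is H\"older's theorem on the Gamma function \cite{Ho}. Its modern extensions, such as \cite{ADH}, start from a functional equation in the variable concerned. For a general spectral curve, no functional equation in $\hbar$ is known for \eqref{eq:W}. The known general results give a $(2g)!$ bound on the coefficients \cite{BEG}, and KP integrability in genus zero \cite{ABDKS}. The recursions that follow from KP, such as that of \cite{GJ}, involve a second variable.

\subsection{Quantum curves}

Much more is known about equations in $x$. Bouchard and Eynard \cite{BE} attach a wave-function to each integration divisor $D=\chi[z]+D_0$. For curves whose Newton polygon has no interior point, and for charge $\chi=\pm1$, they obtain linear differential equations for it, the quantum curves. This was extended to generic curves of any genus, with non-perturbative corrections, in \cite{EGMO}. Equations involving derivatives in the times were found for other special charges in \cite{MS}.

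These are existence results. They leave open whether the wave-function satisfies any further equation, and whether the condition on the charge is needed.

\subsection{Our main results}

Our main result is Theorem~\ref{t:main}. It applies to every algebraic spectral curve with simple ramification, of any genus and with any normalization of $W_{0,2}$, and it is a dichotomy.
\begin{itemize}
\item If $\Sigma$ has genus zero and $(y-h(x))dx$ is exact for some rational function $h$, then $\cW(z)$ is differentially algebraic for every $z$, and so is the free energy.
\item In all other cases, $\cW(z)$ is differentially transcendental for all but countably many $z$.
\end{itemize}
The obstruction does not require $x$ and $y$ to be meromorphic. It therefore also applies to Weil--Petersson volumes, Hurwitz numbers and mirror curves.

We then answer the two questions on quantum curves. Theorem~\ref{t:rel} shows that for any quantization of a generic non-exact curve, of any order and genus, every algebraic relation between the $x$- and $\hbar$-derivatives of the WKB series follows from the quantum curve. Theorem~\ref{t:charge} shows that in genus zero the wave-function of charge $\chi$ satisfies a linear differential equation if and only if $\chi\in\mathbb Z$. For a generic curve of degree $r$, the minimal order is $\binom{r+|\chi|-1}{|\chi|}$.

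We do not treat the recursion at higher order ramification points. We also do not prove transcendence for the free energy, or at the countably many exceptional points $z$.

\subsection{Outline and strategy}

Sections~\ref{s:geo} and~\ref{s:TR} contain two geometric lemmas and the known results that we use. In Section~\ref{s:local} we show that near a ramification point $\cW$ is bilinear in the two formal Airy solutions, with coefficients that are power series. If one solution is replaced by the other, $\cW$ becomes the wave-function of the divisor $[z]-[\sigma(z)]$, where $\sigma$ is the local involution.

In Section~\ref{s:trans} we deduce that this wave-function solves the linearization of any differential equation for $\cW$. Its exponent must then be an algebraic function, which forces exactness. Its coefficients must span a finite-dimensional space over the algebraic functions, which forces genus zero. The linearization step is an algebraic counterpart of \'Ecalle's bridge equation \cite{Ec}. The exchange of Airy solutions was used analytically, for the Airy curve, in \cite{EGGGL}. Our argument needs no Borel summation.

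Section~\ref{s:zero} proves the converse, Section~\ref{s:QC} deals with quantum curves, and Section~\ref{s:ex} gives examples.

\section{The geometry}\label{s:geo}

\subsection{Spectral curves}

\begin{defin}\label{d:sc}
A \emph{spectral curve} consists of:
\begin{itemize}
\item a compact connected Riemann surface $\Sigma$ and a finite non-empty set $R\subset\Sigma$;
\item functions $x,y$, holomorphic near $R$, such that at each $a\in R$ the form $dx$ has a simple zero and $dy$ does not vanish;
\item a symmetric meromorphic bidifferential $B$ on $\Sigma^2$ whose only pole is a double pole on the diagonal, with leading coefficient $1$.
\end{itemize}
It is \emph{algebraic} if $x,y$ are meromorphic on $\Sigma$ and $R$ is the set of all zeros of $dx$. We then let $r$ be the degree of $x$. An algebraic curve is \emph{exact} if $(y-h(x))dx=dS$ for some rational function $h$ and some meromorphic function $S$ on $\Sigma$.
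\end{defin}

Let $a\in R$, and let $\sigma$ be the local involution that preserves $x$. The \emph{action}
\begin{equation}
S_a(z)=\int_{\sigma(z)}^z y\,dx
\end{equation}
is odd under $\sigma$ and vanishes to order exactly three. We use the local coordinate $\zeta$ defined by $S_a=\frac43\zeta^3$, and put $\xi=\zeta^2$. Then $\sigma(\zeta)=-\zeta$ and $y\,dx-\zeta\,d\xi\in\C[[\xi]]d\xi$. We denote by $\Al\subset\C((\zeta))$ the field of series that are algebraic over $\C(\Sigma)$.

For $d\geq0$ we put
\begin{equation}
\eta_{a,d}(z)=\Res_{z'=a}\ \zeta(z')^{-2d-1}B(z,z').
\end{equation}
The only pole of this form is at $a$, with polar part $(2d+1)\zeta^{-2d-2}d\zeta$. For a meromorphic form $\eta$ without residues we write
\begin{equation}
I(\eta)=\int_{\sigma(z)}^z\eta\ \in\C((\zeta)),
\end{equation}
where the path stays near $a$.

\subsection{Algebraic actions and abelian integrals}

\begin{lem}\label{l:exact}
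If the curve is algebraic and $S_a\in\Al$ for every $a\in R$, then the curve is exact.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_r$ be the values of $y$ on the sheets of $x$. Call $i$ and $j$ equivalent if $(y_i-y_j)dx$ has an algebraic primitive. This relation is invariant under monodromy. The monodromy group is transitive and is generated by loops around the finite branch points. By hypothesis, each such loop only exchanges equivalent sheets. Hence all sheets are equivalent, and $(y-\frac1r\sum_jy_j)dx$ has an algebraic primitive. Taking its trace, we get a primitive in $\C(\Sigma)$.
\end{proof}

\begin{lem}\label{l:hodge}
If the curve is algebraic and has positive genus, then $I(\eta_{a,0})\notin\Al$.
\end{lem}

\begin{proof}
Write the class of $\eta_{a,0}$ in $H^1(\Sigma,\C)$ as $\alpha+\bar\nu$, with $\alpha$ and $\nu$ holomorphic. By the bilinear relations, every holomorphic form $\nu'$ satisfies
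\begin{equation}\label{eq:bil}
\int_\Sigma\bar\nu\wedge\nu'=\pm2\pi i\,\frac{\nu'}{d\zeta}(a).
\end{equation}
Let $C$ be the normalization of the component of $\Sigma\times_{\PP^1}\Sigma$ that contains the graph of $\sigma$, and let $p_1,p_2$ be its projections to $\Sigma$.

Suppose that $I(\eta_{a,0})\in\Al$. Then $p_1^*\eta_{a,0}-p_2^*\eta_{a,0}$ is exact on $C$. Pullbacks respect the Hodge decomposition, so $p_1^*\nu=p_2^*\nu$. Thus $\sigma^*\nu=\nu$, and $\nu$ vanishes at $a$. Taking $\nu'=\nu$ in \eqref{eq:bil} gives $\nu=0$. Then \eqref{eq:bil} says that all holomorphic forms vanish at $a$, which is impossible in positive genus.
\end{proof}

\section{Topological recursion}\label{s:TR}

The results of this section are known.

\subsection{Definition of the recursion}

We set $W_{0,1}=y\,dx$ and $W_{0,2}=B$. For $\bz=\{z_1,\dots,z_n\}$ let
\begin{multline}
\mathcal E_{g,n}(z;\bz)=W_{g-1,n+2}(z,\sigma(z),\bz)\\
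+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\bz}}W_{g_1,|I_1|+1}(z,I_1)\,W_{g_2,|I_2|+1}(\sigma(z),I_2),
\end{multline}
and let $\mathcal E'_{g,n}$ be the same sum without the terms that contain $W_{0,1}$. For $2g-1+n>0$,
\begin{equation}
W_{g,n+1}(z_0,\bz)=\sum_{a\in R}\Res_{z=a}\frac{\int_a^zB(z_0,\cdot)}{dS_a(z)}\,\mathcal E'_{g,n}(z;\bz).
\end{equation}
As in \cite{EO}, we take no residues at the poles of $x$. The $W_{g,n}$ with $2g-2+n>0$ are called \emph{stable}. They are symmetric, have poles only on $R$, and have no residues.

We use two standard properties \cite{EO,BEO}. The \emph{loop equations} say that
\begin{equation}\label{eq:loop}
\frac{W_{g,n+1}(z,\bz)+W_{g,n+1}(\sigma(z),\bz)}{dx(z)}\quad\text{and}\quad\frac{\mathcal E_{g,n}(z;\bz)}{dx(z)^2}
\end{equation}
are holomorphic at $z=a$. The \emph{dilaton equation} says that, for a primitive $S$ of $y\,dx$ near $R$, for $n\geq1$ and $2g-2+n\geq0$,
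\begin{equation}\label{eq:dil}
\sum_{a\in R}\Res_{z=a}S(z)\,W_{g,n+1}(z,\bz)=(2-2g-n)W_{g,n}(\bz).
\end{equation}
For $n=0$ and $g\geq2$, this formula defines the free energies $F_g=W_{g,0}$.

Let $D$ be a divisor of degree zero on $\Sigma\smallsetminus R$, with complex coefficients. In positive genus we also fix a chain bounded by $D$. We put
\begin{equation}
T(D)=\exp\Bigl(\sum_{\substack{n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_D\cdots\int_DW_{g,n}\Bigr).
\end{equation}

\subsection{Reduction to the Airy curve}

A superscript $\Ai$ refers to the Airy curve $x=\zeta^2$, $y=\zeta$ on $\PP^1$. For a series $\varphi=\sum_{k\geq1}\varphi_k\zeta^k$ with indeterminate coefficients, let
\begin{equation}
\tau^{\Ai}(\varphi)=\exp\Bigl(\sum_{\substack{n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\Res_{\zeta_1=0}\cdots\Res_{\zeta_n=0}W^{\Ai}_{g,n}\prod_i\varphi(\zeta_i)\Bigr).
\end{equation}
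For a family $\phi=(\phi_a)_{a\in R}$ of such series, let $\tau(\phi)=\prod_a\tau^{\Ai}(\phi_a)$. Let $\EE$ be the centred Gaussian expectation, defined on polynomials by Wick's rule, with covariance
\begin{equation}
\EE[\phi_a(z)\phi_b(z')]=\beta(z,z')=\int_a^z\int_b^{z'}\bigl(B-\delta_{ab}B^{\Ai}\bigr).
\end{equation}

\begin{thm}[\cite{KO,Ey,DOSS}]\label{t:gauss}
Let $\phi_D$ be the family of Taylor series $\int_a^z\int_DB$, $a\in R$. Then
\begin{equation}
T(D)=\EE[\tau(\phi+\phi_D)]\big/\EE[\tau(\phi)].
\end{equation}
\end{thm}

This is the generating form of the expression of $W_{g,n}$ as a sum over stable graphs. There are no dilaton leaves, because the recursion only involves $\sigma$, $B$ and $S_a$, so that we may replace $(x,y)$ by $(\zeta^2,\zeta)$ near each $a$.

The form $W^{\Ai}_{g,n}$ is a combination of monomials $\prod_i\zeta_i^{-2d_i-2}d\zeta_i$ with $\sum d_i=3g-3+n$. The sum over graphs therefore gives the following.

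\begin{cor}\label{c:poles}
Each stable $W_{g,n}$ is a linear combination of products $\prod_i\eta_{a_i,d_i}(z_i)$ with $\sum d_i\leq3g-3+n$. In the terms with equality all the $a_i$ coincide, and at each $a$ their polar parts add up to $W^{\Ai}_{g,n}$. In particular,
\begin{equation}\label{eq:W03}
W_{0,3}=-\tfrac12\sum_{b\in R}\eta_{b,0}(z_1)\eta_{b,0}(z_2)\eta_{b,0}(z_3).
\end{equation}
\end{cor}

\subsection{Determinantal formulas}

In this subsection $\Sigma=\PP^1$, with global coordinate $z$. We define
\begin{align}
K_D(p,q)&=\frac{\sqrt{dp\,dq}}{p-q}\exp\Bigl(\frac1\hbar\int_q^pW_{0,1}+\int_q^p\int_DB\Bigr)\frac{T(D+[p]-[q])}{T(D)},\label{eq:K}\\
J_D(z)&=\sum_{g,n\geq0}\frac{\hbar^{2g-1+n}}{n!}\int_D\cdots\int_DW_{g,n+1}(z,\cdot),
\end{align}
and we omit $D$ when $D=0$.

By \cite[Thm.\,1.1]{ABDKS}, $T$ is a KP tau-function written in Miwa variables. It thus satisfies Fay's identity: for $D'=D+\sum_{i=1}^n([p_i]-[q_i])$,
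\begin{multline}\label{eq:fay}
\det K_D(p_i,q_j)=\det\Bigl(\frac{\sqrt{dp_i\,dq_j}}{p_i-q_j}\Bigr)\\
\times\exp\Bigl(\frac1\hbar\int_{D'-D}W_{0,1}+\int_{D'-D}\int_DB\Bigr)\frac{T(D')}{T(D)}.
\end{multline}
This holds first when all points are near a given regular point. It extends to all points since, once the exponential is cancelled, each coefficient in $\hbar$ is rational. For $n=2$ it reads
\begin{equation}\label{eq:fay2}
K_D(p,q)\bigl(K_{D+[p]-[q]}-K_D\bigr)(z',z)=-K_D(p,z)K_D(z',q).
\end{equation}
Letting $z'\to z$, we get
\begin{equation}\label{eq:ins}
K_D(p,q)\bigl(J_{D+[p]-[q]}-J_D\bigr)(z)=-K_D(p,z)K_D(z,q).
\end{equation}

For the Airy curve the kernel is explicit. Let
\begin{equation}
\psi_\pm=(2\zeta)^{-1/2}e^{\pm2\zeta^3/3\hbar}\Bigl(1\pm\frac{5\hbar}{48\zeta^3}+\cdots\Bigr),\qquad
\Psi=\begin{pmatrix}\psi_+&\psi_-\\ \hbar\psi_+'&\hbar\psi_-'\end{pmatrix},
\end{equation}
where $\psi_\pm$ are the formal solutions of $\hbar^2\psi''=\xi\psi$, the bracket is a series in $\hbar/\zeta^3$, and the prime is $d/d\xi$. By homogeneity,
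\begin{equation}\label{eq:airy}
\hbar\Psi'=A\Psi,\quad\delta\Psi=U\Psi,\qquad A=\begin{pmatrix}0&1\\ \xi&0\end{pmatrix},\quad U=\frac{\diag(-1,1)}{6\hbar}-\frac{2\xi A}{3\hbar^2}.
\end{equation}
Let $\Psi(p)$ be the column of $\Psi$, and $\Psi^*(p)$ the row of $\Psi^{-1}$, attached to the sheet of $p$. Then \cite{BeE,BBE}
\begin{equation}\label{eq:KAi}
K^{\Ai}(p,q)=\Psi^*(q)\Psi(p)\,\frac{\sqrt{d\xi(p)\,d\xi(q)}}{\xi(p)-\xi(q)}.
\end{equation}

\section{Local analysis}\label{s:local}

We fix an arbitrary spectral curve and a point $a\in R$.

\subsection{The Airy projector}

We give $\zeta$ \emph{weight} $1$ and $\hbar$ weight $3$. Let $\mathcal L\subset\C((\zeta))((\hbar))$ be the fraction field of $\C[[\zeta,\hbar]]$. With $E_{ij}$ the elementary matrices, we put
\begin{equation}
M=\Psi E_{11}\Psi^{-1},\qquad N=\Psi E_{12}\Psi^{-1}.
\end{equation}
The entries of $M$ and of $e^{-S_a/\hbar}N$ lie in $\C[\zeta^{\pm1}][[\hbar]]$. The $(i,j)$ entry is homogeneous of weight $i-j$.

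\begin{lem}\label{l:generic}
The series $Y_\pm=\hbar\psi'_\pm/\psi_\pm$ are algebraically independent over $\mathcal L$. Hence a polynomial over $\mathcal L$ that vanishes at $M$ vanishes on all idempotent $2\times2$ matrices of rank one.
\end{lem}

\begin{proof}
The $Y_\pm$ are homogeneous of weight $1$. Given a non-trivial relation over $\C[[\zeta,\hbar]]$, take its part of lowest weight and set $\hbar=1$. This gives a non-trivial relation over $\C[\zeta]$. But the Airy equation has differential Galois group $\mathrm{SL}_2$ \cite{Ka}, which is connected and has a dense orbit on $\PP^1\times\PP^1$. So there is no such relation.

For the second claim, note that $Y_+$ and $Y_-$ are the slopes of the image and of the kernel of $M$.
\end{proof}

\subsection{Exchanging the Airy solutions}

\begin{thm}\label{t:local}
There are a $2\times2$ matrix $\mathfrak a$ with entries in $\hbar^{-1}\C[[\xi,\hbar]]$, and a non-zero series $c\in\C((\zeta))$, such that near $a$
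\begin{align}
\tr(\mathfrak aM)\,d\xi&=\hbar^{-1}\zeta\,d\xi+\cW(z),\label{eq:aM}\\
\tr(\mathfrak aN)&=c\,e^{S_a/\hbar}\,T([z]-[\sigma(z)]).\label{eq:aN}
\end{align}
\end{thm}

\begin{proof}
We identify points near $a$ with their coordinate $\zeta$, and write $\gamma=[p]-[q]$. We begin with the Airy curve in a background $\varphi$, by defining
\begin{equation}
K_\varphi(p,q)=\frac{\sqrt{dp\,dq}}{p-q}\,e^{2(p^3-q^3)/3\hbar+\varphi(p)-\varphi(q)}\,\frac{\tau^{\Ai}(\varphi+\phi^{\Ai}_\gamma)}{\tau^{\Ai}(\varphi)}.
\end{equation}
This is \eqref{eq:K} with each $\int_D$ replaced by $\oint\varphi$. Here $\oint$ denotes $\frac1{2\pi i}$ times the integral over a circle that encloses $0$, $p$ and $q$.

By \eqref{eq:ins}, the variation of $K_D(p,q)$ with respect to $D$ is the integral of $-K_D(p,z)K_D(z,q)$ over the variation of $D$. We iterate this. The part of $K_\varphi(p,q)$ of degree $n\geq1$ in $\varphi$ is then
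\begin{equation}
\frac{(-1)^n}{n!}\sum_{\pi\in\mathfrak S_n}\oint\!\cdots\!\oint K^{\Ai}(p,\zeta_{\pi1})K^{\Ai}(\zeta_{\pi1},\zeta_{\pi2})\cdots K^{\Ai}(\zeta_{\pi n},q)\prod_i\varphi(\zeta_i),
\end{equation}
on circles $|p|,|q|<|\zeta_1|<\dots<|\zeta_n|$. Suppose that $p^2=q^2=\xi$. By \eqref{eq:KAi}, this expression equals $\Psi^*(q)\,\mathfrak a^{(n)}\Psi(p)\,d\xi$, where
\begin{equation}
\mathfrak a^{(n)}=\frac{(-1)^n}{n!}\sum_{\pi}\oint\!\cdots\!\oint\frac{M(\zeta_{\pi n})\cdots M(\zeta_{\pi1})\prod_i\varphi(\zeta_i)\,d\xi_i}{(\xi-\xi_{\pi1})(\xi_{\pi1}-\xi_{\pi2})\cdots(\xi_{\pi n}-\xi)}.
\end{equation}
The same holds for $n=0$ with $\mathfrak a^{(0)}=A/\hbar$, provided that for $p=q$ we first subtract the pole $\sqrt{dp\,dq}/(p-q)$.

Since $\xi$ lies inside the contours, $\mathfrak a^{(n)}$ is a power series in $\xi$ and $\hbar$ for $n\geq1$. In its $(i,j)$ entry, the coefficient of $\varphi_{k_1}\cdots\varphi_{k_n}$ has weight $k_1+\dots+k_n-2+i-j$. So each monomial in $\xi,\hbar$ occurs with finitely many monomials in $\varphi$. Hence $\mathfrak a(\varphi)=\sum_n\mathfrak a^{(n)}$ has entries in $\hbar^{-1}\C[\varphi_1,\varphi_2,\dots][[\xi,\hbar]]$, and we may define
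\begin{equation}
\mathfrak a=\EE[\tau(\phi)\,\mathfrak a(\phi_a)]\big/\EE[\tau(\phi)].
\end{equation}

We now return to the given curve. We have $\phi_\gamma=\phi_\gamma^{\Ai}+\beta(p,\cdot)-\beta(q,\cdot)$, where $\phi^{\Ai}_\gamma$ is placed at $a$. Let $v=\int_\gamma\int_\gamma(B-B^{\Ai})$. For a polynomial $f$, Wick's rule gives
\begin{equation}
\EE\bigl[f(\phi)e^{\phi_a(p)-\phi_a(q)}\bigr]=e^{v/2}\,\EE\bigl[f(\phi+\beta(p,\cdot)-\beta(q,\cdot))\bigr]
\end{equation}
as power series in $p,q$. We apply this to $\tau(\phi+\phi_\gamma^{\Ai})$, order by order in $\hbar$. By Theorem~\ref{t:gauss},
\begin{equation}
\frac{\EE[\tau(\phi)K_{\phi_a}(p,q)]}{\EE[\tau(\phi)]}=\frac{\sqrt{dp\,dq}}{p-q}\,e^{2(p^3-q^3)/3\hbar+v/2}\,T(\gamma).
\end{equation}
Subtracting the pole and taking $p=q=\zeta$ gives \eqref{eq:aM}. Taking $p=-q=\zeta$ gives \eqref{eq:aN}.
\end{proof}

\section{Differential transcendence}\label{s:trans}

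\subsection{Linearization}

\begin{thm}\label{t:obs}
Consider any spectral curve, algebraic or not. Suppose that $\cW(z)$ is differentially algebraic for uncountably many $z$. Then, for each $a\in R$:
\begin{enumerate}
\item $S_a\in\Al$;
\item the coefficients in $\hbar$ of $T([z]-[\sigma(z)])$ span a finite-dimensional $\Al$-subspace of $\C((\zeta))$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a non-zero meromorphic form $\nu$ on $\Sigma$, and let $w=\cW/\nu\in\C(\Sigma)[[\hbar]]$. There is an $m$ such that, at infinitely many points $z$, the monomials of degree at most $m$ in $\hbar,w,\dots,\delta^mw$ are linearly dependent over $\C$. Consider the matrix of their coefficients in $\hbar$. Its maximal minors are meromorphic functions with infinitely many zeros, so they vanish identically. We get a non-zero polynomial $Q(w_0,\dots,w_m)$ over $\C(\Sigma)[\hbar]$ such that
\begin{equation}
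Q(w,\delta w,\dots,\delta^mw)=0.
\end{equation}
Choose $Q$ of minimal degree in $w_0,\dots,w_m$. Then the operator
\begin{equation}
\mathcal D=\sum_{k=0}^m\frac{\partial Q}{\partial w_k}(w,\dots,\delta^mw)\,\delta^k
\end{equation}
is non-zero. Its coefficients lie in $\C(\Sigma)[[\hbar]]$.

By \eqref{eq:aM} we have $w=\tr(\mathfrak a_0M)$, where $\mathfrak a_0=(d\xi/\nu)(\mathfrak a-\zeta/\hbar)$ has entries in $\mathcal L$. Define $\mathfrak a_{k+1}=\delta\mathfrak a_k+[\mathfrak a_k,U]$. By \eqref{eq:airy}, $\delta M=[U,M]$ and $\delta N=[U,N]$. Hence
\begin{equation}
\delta^kw=\tr(\mathfrak a_kM),\qquad\delta^k\tr(\mathfrak a_0N)=\tr(\mathfrak a_kN).
\end{equation}
The polynomial $X\mapsto Q(\tr\mathfrak a_0X,\dots,\tr\mathfrak a_mX)$ is defined over $\mathcal L$ and vanishes at $M$. By Lemma~\ref{l:generic} it vanishes at the idempotents $M+\epsilon N$. Differentiating at $\epsilon=0$, we get $\mathcal D\tr(\mathfrak a_0N)=0$. Since $\tr N=0$, \eqref{eq:aN} turns this into
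\begin{equation}\label{eq:lin}
\mathcal D\bigl(e^{S_a/\hbar}\,T([z]-[\sigma(z)])\bigr)=0.
\end{equation}

Write $T([z]-[\sigma(z)])=\sum_nt_n\hbar^n$, with $t_0=1$. After multiplying by a power of $\hbar$, we may write $\mathcal D=\sum_kc_k(\hbar^2\delta)^k$, where the $c_k\in\C(\Sigma)[[\hbar]]$ are not all divisible by $\hbar$. The leading order of \eqref{eq:lin} is $\sum_kc_k|_{\hbar=0}(-S_a)^k=0$. This proves (1).

It follows that $e^{-S_a/\hbar}\mathcal De^{S_a/\hbar}=\sum_{j\geq j_0}\hbar^jp_j(\hbar\delta)$, where the $p_j$ are polynomials over $\Al$ and $p_{j_0}\neq0$. By \eqref{eq:lin}, $p_{j_0}(n)t_n$ lies in the $\Al$-span of $t_0,\dots,t_{n-1}$. As $p_{j_0}(n)\neq0$ for large $n$, this proves (2).
\end{proof}

\subsection{Curves of positive genus}

\begin{thm}\label{t:genus}
For an algebraic spectral curve of positive genus, conclusion (2) of Theorem~\ref{t:obs} fails at every $a\in R$.
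\end{thm}

\begin{proof}
The map $I$ sends exact forms to $\Al$, because $\sigma$ is algebraic. So the image of $I$ in $\C((\zeta))/\Al$ has finite dimension over $\C$. Every cohomology class has a representative without residues that is regular at $a$. We can therefore lift a basis of this image to series $u_1,\dots,u_s\in\C[[\zeta]]$ with $\partial u_i\in\Al$. By the Kolchin--Ostrowski theorem \cite{Kol}, primitives that are linearly independent modulo $\Al$ are algebraically independent over $\Al$. From now on we treat the $u_i$ as indeterminates, of weight $-1$.

Write $I(\eta_{b,d})=\lambda_{b,d}(u)+f_{b,d}$, with $\lambda_{b,d}$ a $\C$-linear form and $f_{b,d}\in\Al$. The series $f_{b,d}$ is regular for $b\neq a$, and $f_{a,d}$ has a pole of order $2d+1$. In particular $f_{a,0}=-2/\zeta+O(1)$. By Lemma~\ref{l:hodge}, $\lambda_{a,0}\neq0$.

We have $\log T([z]-[\sigma(z)])=\sum_{m\geq1}\hbar^mL_m$ with $L_m\in\Al[u]\subset\C((\zeta))[u]$. By Corollary~\ref{c:poles}, a term of $L_m$ comes from some $W_{g,n}$ with $2g-2+n=m$. It is a product of $j$ factors $\lambda$ and $n-j$ factors $f$, and its pole in $\zeta$ has order at most
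\begin{equation}
2(3g-3+n)+(n-j)=3m-j.
\end{equation}
So all monomials of $\hbar^mL_m$ have non-negative weight. Let $\hbar^mL_m^0$ be the part of weight zero. Then the part of weight zero of $T([z]-[\sigma(z)])$ is $\exp(\sum_m\hbar^mL_m^0)$.

A term with $j=n$ has weight $3m-n=6g-6+2n$, which vanishes only for $(g,n)=(0,3)$. As $n\leq m+2$, it follows that
\begin{equation}
\deg_uL_m^0\leq m+1<2m\qquad\text{for }m\geq2.
\end{equation}
By \eqref{eq:W03}, the quadratic part of $L_1^0$ is $\lambda_{a,0}^2/(2\zeta)\neq0$. So $d=\deg_uL^0_1$ is $2$ or $3$. In the coefficient of $\hbar^m$ in $\exp(\sum_k\hbar^kL_k^0)$, the term $(L_1^0)^m/m!$ has degree $dm$, and all other terms have smaller degree.

The coefficients of $T([z]-[\sigma(z)])$ thus have unbounded degree in $u$. They cannot span a finite-dimensional space over $\Al$.
\end{proof}

\section{Curves of genus zero}\label{s:zero}

In the first two subsections the curve is algebraic and $\Sigma=\PP^1$. We write $\Bbbk=\C((\hbar))$.

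\subsection{The differential system in $x$}

The construction below follows \cite{BoE,BBE}. For generic curves, such a system is obtained in \cite{EGMO}. We give a proof because we need all curves and all divisors.

Fix $D$. Write $K_D(p,q)=\kappa_D(p,q)\sqrt{dx(p)\,dx(q)}$ and $G(p,q)=(x(p)-x(q))\kappa_D(p,q)$. Let $z^1,\dots,z^r$ be the points over a generic $x$. The sum over these points of a stable $W_{g,n}$ vanishes, since by \eqref{eq:loop} it is a holomorphic form on $\PP^1$. The sum of $B(z^i,z')$ is $dx\,dx'/(x-x')^2$. Summing \eqref{eq:ins}, we therefore get
\begin{equation}\label{eq:cocycle}
\sum_iG(p,z^i)G(z^i,q)=G(p,q),\qquad G(z^i,z^j)=\delta_{ij}.
\end{equation}
Choose a generic $x_0$, with fibre $q_1,\dots,q_r$, and a primitive $S$ of $y\,dx$, possibly multivalued. Define a column and a row by
\begin{equation}
\Phi(z)=\bigl(e^{S(q_j)/\hbar}G(z,q_j)\bigr)_j,\qquad\Phi^*(z)=\bigl(e^{-S(q_j)/\hbar}G(q_j,z)\bigr)_j.
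\end{equation}
By \eqref{eq:cocycle}, $G(p,q)=\Phi^*(q)\Phi(p)$, and the $\Phi(z^i)$ and $\Phi^*(z^i)$ are dual bases. Hence
\begin{equation}\label{eq:lax}
\hbar\partial\Phi=\cA\Phi,\qquad\hbar\partial\Phi^*=-\Phi^*\cA,\qquad\cA=\hbar\sum_i\partial\Phi(z^i)\,\Phi^*(z^i).
\end{equation}
The matrix $\cA$ has entries in $\C(x)[[\hbar]]$. Its eigenvalues at $\hbar=0$ are the $y(z^i)$.

\begin{lem}\label{l:lax}
The entries of $\cA$ lie in $\Bbbk(x)$. Its coefficients in $\hbar$ are regular away from $x_0$, $\infty$, and the images of the poles of $y$ and of the support of $D$.
\end{lem}

\begin{proof}
The stable forms are regular outside $R$. A point outside $R$ therefore contributes poles to $\cA$ only through the explicit factors in $G$. These poles lie in the stated set, and their order is bounded independently of the power of $\hbar$. It remains to show that the two sheets near $a\in R$ contribute no pole.

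It suffices to show that $\kappa_D(p,z)\kappa_D(z,q)$ and $\kappa_D(p,z)\partial\kappa_D(z,q)$ become regular at $a$ when summed over $z$ and $\sigma(z)$. By continuity we may take $p,q$ generic. For the first expression, this follows from \eqref{eq:ins} and \eqref{eq:loop}.

For the second, put $j_D=J_D/dx$ and
\begin{equation}
h_D(z,z')=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g+n}}{n!}\int_D\cdots\int_D\frac{W_{g,n+2}(z,z',\cdot)}{dx(z)\,dx(z')}.
\end{equation}
The term of order $x(z')-x(z)$ in \eqref{eq:fay2} gives
\begin{equation}
\kappa_D(p,z)\,\partial\kappa_D(z,q)=\tfrac12\kappa_D(p,q)\bigl(\theta_D-\theta_{D+[p]-[q]}\bigr)(z),
\end{equation}
where $\theta_D(z)=\partial j_D(z)+j_D(z)^2+h_D(z,z)$. By the first loop equation,
\begin{equation}
\theta_D(z)+\theta_D(\sigma(z))=-2\bigl(j_D(z)j_D(\sigma(z))+h_D(z,\sigma(z))\bigr)+\text{regular terms}.
\end{equation}
By the second, the polar part of the right-hand side is that of the terms with $n=0$ omitted from $2h_D$. It does not depend on $D$, so it cancels in the difference.
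\end{proof}

\subsection{The differential system in $\hbar$}

\begin{thm}\label{t:alg}
If the curve is exact and has genus zero, then $\cW(z_0)$ is differentially algebraic for every $z_0\notin R$. So is $\sum_{g\geq2}\hbar^{2g-2}F_g$.
\end{thm}

\begin{proof}
Let $(y-h(x))dx$ be exact. Since $y$ is regular on $R$, the form $h(x)dx$ has no residue on $x(R)$, and we may remove its polar parts there. Replacing $y$ by $y-h(x)$ changes neither the stable forms nor the $F_g$. So we may assume that $y\,dx=dS$, with $S$ rational and regular on $R$. We take $D=0$.

By \eqref{eq:dil}, the quantity $-\hbar^2\delta\log K(p,q)$ is the sum of the residues of $S\cdot(J_{[p]-[q]}-J)$ on $R\cup\{p,q\}$. The residue theorem and \eqref{eq:ins} then give
\begin{equation}
\hbar^2\delta K(p,q)=-\sum_{\text{poles of }S}\Res_z\ S(z)K(p,z)K(z,q).
\end{equation}
Taking $q=q_j$, we get $\hbar^2\delta\Phi=\cU\Phi$, and hence $\hbar^2\delta\Phi^*=-\Phi^*\cU$, with
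\begin{equation}\label{eq:U}
\cU(x)=-\diag\bigl(S(q_j)\bigr)-\sum_{\text{poles of }S}\Res_z\frac{(x-x_0)\,S(z)\,\Phi(z)\Phi^*(z)\,dx(z)}{(x-x(z))(x(z)-x_0)}.
\end{equation}

Let $Z$ consist of $z_0$ and the poles of $S$, and choose the coordinate $z$ to be finite on $Z$. At each point of $Z$, the vectors
\begin{equation}\label{eq:hat}
e^{-S/\hbar}(dx/dz)^{1/2}\,\Phi\qquad\text{and}\qquad e^{S/\hbar}(dx/dz)^{1/2}\,\Phi^*
\end{equation}
have Laurent expansions with coefficients in $\Bbbk$. Let $k\subset\Bbbk$ be the field generated over $\C(\hbar)$ by all these coefficients. By \eqref{eq:U}, $\cU$ has entries in $k(x)$. Hence $\delta k\subset k$.

By Lemma~\ref{l:lax} and \eqref{eq:lax}, the vectors \eqref{eq:hat} solve linear differential systems over $k_0(z)$, for some finitely generated extension $k_0$ of $\C(\hbar)$. Each entry then solves a scalar linear equation over $k_0(z)$. This equation determines all but finitely many of its Laurent coefficients as $k_0$-linear combinations of the previous ones. So $k$ has finite transcendence degree over $\C$. As $k$ is stable under $\delta$, all its elements are differentially algebraic.

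Finally, $J=\Phi^*\partial\Phi\,dx$, so the Taylor coefficients of $\cW$ at the points of $Z$ lie in $k$. This proves the first claim. By \eqref{eq:dil}, $(2g-2)F_g$ is the sum of the residues of $SW_{g,1}$ at the poles of $S$. So $\delta\sum_g\hbar^{2g-2}F_g$ lies in $k$ as well.
\end{proof}

\subsection{The dichotomy}

We can now prove our main result.

\begin{thm}\label{t:main}
For an algebraic spectral curve of any genus, the following are equivalent:
\begin{enumerate}
\item the curve is exact and has genus zero;
\item $\cW(z)$ is differentially algebraic for every $z\in\Sigma\smallsetminus R$;
\item $\cW(z)$ is differentially algebraic for uncountably many $z$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:alg} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), so that Theorem~\ref{t:obs} applies. The curve is exact by Lemma~\ref{l:exact}, and it has genus zero by Theorem~\ref{t:genus}.
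\end{proof}

\begin{rem}\label{r:field}
Suppose that $\Sigma$ and the $W_{g,1}$ are defined over a subfield $k\subset\C$, and that $\cW(z)$ is differentially algebraic for only countably many $z$. These exceptional points are then algebraic over $k$. Indeed, each is a zero of one of the non-zero minors in the proof of Theorem~\ref{t:obs}, or a zero or pole of $\nu$, which can be chosen over $k$.
\end{rem}

\section{Quantum curves}\label{s:QC}

\subsection{Relations between WKB series}

In this subsection the quantum curve need not come from the topological recursion. Let $\mathcal O$ be the ring of rational functions of $x$ that are regular at a point $x_1$, and let $\cF$ be the fraction field of $\mathcal O[[\hbar]]$. It contains $\Bbbk(x)$ and $\C[x][[\hbar]]$. We consider an operator
\begin{equation}
\widehat P=(\hbar\partial)^r+\sum_{k<r}a_k(\hbar\partial)^k,\qquad a_k\in\mathcal O[[\hbar]],\quad r\geq2,
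\end{equation}
with classical limit $P(x,y)$. The genus of the curve $P=0$ is arbitrary.

\begin{defin}\label{d:gen}
We say that $P$ is \emph{generic at} $x_1$ if its Galois group over $\C(x)$ is $\mathfrak S_r$, and its discriminant has a simple zero at $x_1$.
\end{defin}

Let $E=\C(x,y_1,\dots,y_r)$ be the splitting field of $P$. The WKB solutions of $\widehat P$ are $\psi_i=\exp(\hbar^{-1}\int Y_i\,dx)$, with $Y_i=y_i+O(\hbar)\in E[[\hbar]]$. The equation $\widehat P\psi_i=0$ expresses $\partial^{r-1}Y_i$ as a polynomial in $Y_i,\dots,\partial^{r-2}Y_i$. These $r-1$ series are affine coordinates of the line $\ell_i\in\PP^{r-1}$ spanned by $((\hbar\partial)^k\psi_i)_{0\leq k<r}$.

We use Picard--Vessiot theory \cite{PS} over $\bar\cF=\cF\bar\Bbbk$, whose field of constants is the field $\bar\Bbbk$ of Puiseux series. The proof of the next lemma adapts the classical use of the exponential torus \cite{Ka,PS}.

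\begin{lem}\label{l:gal}
If $P$ is generic at $x_1$, the Galois group of $\widehat P$ over $\bar\cF$ maps onto $\PGL_r$.
\end{lem}

\begin{proof}
Let $H$ be its image. Put $\Omega=\bigcup_n\C(x)((\hbar^{1/n}))$. This field contains $\bar\cF$ and has the same constants. So the Galois groups over $\Omega$ and over $E\Omega$ are subgroups of the group over $\bar\cF$.

Over $E\Omega$ the group is diagonal in the basis $\psi_i$. Suppose that a character $(n_i)$ with $\sum n_i=0$ is trivial on it. Then $\prod\psi_i^{n_i}\in E\Omega$. The logarithmic derivative of an element of $E\Omega$ contains no negative power of $\hbar$, so $\sum n_iy_i=0$. Such vectors $(n_i)$ span a proper submodule of the irreducible standard representation of $\mathfrak S_r$, so they vanish. Thus $H$ contains the diagonal torus of $\PGL_r$.

Over $\Omega$ the group permutes the $Y_i$ through all of $\mathfrak S_r$. Hence the Lie algebra of $H$ contains either all root spaces or none. In the second case the $Y_i$ are algebraic over $\cF$. We show that this is impossible.

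Conjugating by $e^{cx/\hbar}$, we may assume that the double root of $P(x_1,y)$ is $y=0$. Put $t=x-x_1$, and give $\sqrt t$ weight $1$ and $\hbar$ weight $3$. The part of lowest weight of $\widehat P$ is $c_1(\hbar\partial)^2+c_2t$, with $c_1c_2\neq0$. Let $Y$ be the series of one of the two sheets through $(x_1,0)$. On this sheet $\partial P/\partial y$ has order $1$ in $\sqrt t$. By induction in the WKB recursion, the coefficient of $\hbar^m$ in $Y$ has order at least $1-3m$.

So $Y$ has weight at least $1$, and its part $Y^0$ of weight $1$ satisfies $c_1((Y^0)^2+\hbar\partial Y^0)+c_2t=0$. Up to rescaling, $Y^0$ is one of the series $Y_\pm$. If $Y$ were algebraic over $\cF$, the part of lowest weight of a relation would contradict Lemma~\ref{l:generic}.
\end{proof}

\begin{thm}\label{t:rel}
Let $P$ be generic at $x_1$.
\begin{enumerate}
\item The series $\partial^kY_i$, for $1\leq i\leq r$ and $0\leq k\leq r-2$, are algebraically independent over $\cF$.
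\item Suppose that some period of $\hbar^{-1}(Y_1-Y_2)dx$, on the curve with function field $E$, depends on $\hbar$. Then all the series $\delta^m\partial^kY_i$, with $m\geq0$ and $i,k$ as above, are algebraically independent over $\cF$.
\end{enumerate}
The hypothesis of (2) holds for every quantization of a curve that is not exact.
\end{thm}

\begin{proof}
The transcendence degree of $(\ell_1,\dots,\ell_r)$ is the dimension of the orbit of the corresponding $r$ independent lines of solutions under the Galois group. By Lemma~\ref{l:gal} this is $r(r-1)$, which proves (1).

For (2) we use the alternative between isomonodromy and a maximal parameterized Galois group \cite{CS,HMO}, and we include the short argument. Let $\mathfrak g=\mathfrak{pgl}_r$, and let $b\in\mathfrak g(\bar\cF)$ be the matrix of the companion system of $\widehat P$. Let
\[
H_m\subset\PGL_r\bigl(\bar\Bbbk[\epsilon]/\epsilon^{m+1}\bigr)
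\]
be the Galois group of the prolonged system, with matrix $\sum_{j\leq m}\epsilon^j\delta^jb/j!$. It maps onto $H_{m-1}$, and $H_0=\PGL_r$. The kernel of $H_1\to H_0$ is an invariant subspace of $\mathfrak g$, so it is $0$ or $\mathfrak g$.

Suppose that it is $0$. Then $H_1$ is reductive. It acts on the affine space of solutions $u$ of
\begin{equation}\label{eq:iso}
\partial u-[b,u]=\delta b,
\end{equation}
so it fixes some solution $u\in\mathfrak g(\bar\cF)$. Let $V$ be the matrix with columns $\psi_i^{-1}((\hbar\partial)^k\psi_i)_k$. Then $u'=V^{-1}uV-V^{-1}\delta V$ solves \eqref{eq:iso} with $b$ replaced by $\diag(Y_i)/\hbar$. The diagonal entries give
\begin{equation}
\delta\bigl(\hbar^{-1}(Y_1-Y_2)\bigr)=\partial(u'_{11}-u'_{22}),
\end{equation}
with $u'_{11}-u'_{22}\in E\Omega$. So no period depends on $\hbar$, contrary to the hypothesis.

The kernel is therefore $\mathfrak g$. The graded Lie algebra of $H_m$ then contains $\mathfrak g$ and $\epsilon\mathfrak g$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, it contains every $\epsilon^j\mathfrak g$, and $H_m$ is the whole group. The $m$-jet in $\hbar$ of $(\ell_1,\dots,\ell_r)$ is horizontal for the prolonged system. Its orbit is open in the space of $m$-jets of $(\PP^{r-1})^r$. Its transcendence degree is thus $(m+1)r(r-1)$, which proves (2).

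For the last claim, suppose that no period depends on $\hbar$. Then $(y_1-y_2)dx$ is exact. By the action of $\mathfrak S_r$, so is every $(y_i-y_j)dx$, and the curve is exact as in Lemma~\ref{l:exact}.
\end{proof}

\subsection{Integration divisors of arbitrary charge}

We return to the recursion on an algebraic curve of genus zero. Let $\chi\in\C$, and let $D_0=\sum_j\chi_j[z_j]$ be a divisor of degree $-\chi$ supported outside $R$. Choose the coordinate so that the $z_j$ are finite. The wave-function is
\begin{equation}
\psi_\chi(z)=e^{\chi S(z)/\hbar}\Bigl(\frac{dz}{dx}\Bigr)^{\chi^2/2}\prod_j(z-z_j)^{\chi\chi_j}\;T(\chi[z]+D_0).
\end{equation}
This differs from the normalization of \cite{BE} by a constant and by powers of the $x-x(z_j)$. These factors do not affect the following statement.

\begin{thm}\label{t:charge}
The wave-function $\psi_\chi$ satisfies a non-trivial linear differential equation over $\Bbbk(x)$ if and only if $\chi\in\mathbb Z$. In that case it satisfies one of order at most $\binom{r+|\chi|-1}{|\chi|}$. This order is minimal if $\prod_i(y-y(z^i))$ is regular and generic at some point $x_1$ different from all the $x(z_j)$.
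\end{thm}

\begin{proof}
\emph{Integer charge.} The case $\chi=0$ is trivial. Changing the signs of $\chi$, $D_0$ and $\hbar$ leaves $\psi_\chi$ unchanged. So let $\chi=n>0$.

Choose generic points $s_1,\dots,s_n$, and put $D=D_0+\sum_j[s_j]$. The kernel $K_D(p,q)$ has a simple pole at $q=s_j$. Let $f_j(p)$ be the limit of $(q-s_j)\kappa_D(p,q)$ at this point. Since $G(p,q)=\Phi^*(q)\Phi(p)$, each $f_j$ is, up to a constant factor, a linear form in $\Phi(p)$ over $\Bbbk(x)$. Taking the same limits in \eqref{eq:fay}, we find that $\det f_j(p_i)$ is a non-zero constant times
\begin{equation}
\prod_{i<i'}(p_i-p_{i'})\prod_i\Bigl(e^{S(p_i)/\hbar}\Bigl(\frac{dp_i}{dx(p_i)}\Bigr)^{1/2}\prod_j(p_i-z_j)^{\chi_j}\Bigr)\,T\Bigl(D_0+\sum_i[p_i]\Bigr).
\end{equation}
Divide by $\prod_{i<i'}(x(p_i)-x(p_{i'}))$, and let all the $p_i$ tend to $z$. This shows that $\psi_n$ is proportional to the Wronskian of $f_1,\dots,f_n$. By \eqref{eq:lax}, it is a form of degree $n$ in $\Phi(z)$ over $\Bbbk(x)$. These forms make up a differential module of rank $\binom{r+n-1}{n}$, which gives the equation.

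Now assume that the curve is generic at $x_1$. By Lemma~\ref{l:lax}, $\cA$ has entries in $\mathcal O[[\hbar]]$. Its value at $x=x_1$, $\hbar=0$ has a cyclic vector, since otherwise the discriminant would have a multiple zero. So \eqref{eq:lax} is equivalent to a scalar operator to which Lemma~\ref{l:gal} applies. The $n$-th symmetric power of the system is then irreducible, and the order cannot be lowered.

\emph{Non-integer charge.} Suppose that $\psi_\chi$ satisfies a linear equation. Near $a\in R$, divide it by $\exp(\chi\hbar^{-1}\int(y\,dx-\zeta\,d\xi))$. The quotient satisfies a linear equation in $\xi$ over $\C[[\xi,\hbar]]$. In terms of its logarithmic derivative $\tilde v$, this equation reads
\begin{equation}\label{eq:ric}
\sum_kg_k\,(d/d\xi+\tilde v)^k\,1=0,\qquad g_k\in\C[[\xi,\hbar]].
\end{equation}
By Corollary~\ref{c:poles}, $\log T(\chi[z]+D_0)$ has non-negative weight. Its part of weight zero is $\log T^{\Ai}(\chi[\zeta]-\chi[\infty])$. So the part of lowest weight of $\tilde v$ is the logarithmic derivative $v$ of the Airy wave-function $\psi_\chi^{\Ai}$. Take the part of lowest weight in \eqref{eq:ric} and set $\hbar=1$. We find that $\psi^{\Ai}_\chi$ satisfies a non-trivial linear equation over $\C[\xi]$.

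For $\chi=n\in\mathbb N$, Kontsevich's determinant formula \cite{Kon} shows that $\psi_n^{\Ai}$ is proportional to $\det(\psi_+^{(i+j)})_{0\leq i,j<n}$. By \cite{Ok,FW}, the logarithmic derivative of this determinant satisfies
\begin{equation}\label{eq:P2}
(v'')^2+4v'\bigl((v')^2-\xi v'+v\bigr)=\chi^2.
\end{equation}
The coefficients of $v=\chi\xi^{1/2}-\chi^2/(4\xi)+\cdots$ are polynomials in $\chi$, so \eqref{eq:P2} holds for all $\chi$.

Equation \eqref{eq:P2} is the $\sigma$-form of Painlev\'e~II with parameter $\alpha=\chi-\frac12$. Let $\chi\notin\mathbb Z$. Since $v''\neq0$, there is a solution $\mathsf q$ of Painlev\'e~II that is rational in $v',v''$, and $v'$ is a polynomial in $\xi,\mathsf q,\mathsf q'$ \cite{Ok}. For $\alpha\notin\frac12+\mathbb Z$, the theorem of Umemura and Watanabe \cite{UW} says that every solution is either rational or non-classical. A non-classical solution lies in no Picard--Vessiot extension of $\C(\xi)$. But $\mathsf q$ does lie in such an extension, and it is not rational, because $v'$ is not. This is a contradiction.
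\end{proof}

\section{Some examples}\label{s:ex}

\subsection{Polynomial curves}

Let $x$ and $y$ be polynomials in $z$ that satisfy Definition~\ref{d:sc}. This includes the minimal models of two-dimensional gravity. Here $y\,dx$ is exact. By Theorem~\ref{t:alg}, the free energy and all the series $\cW(z)$ are differentially algebraic.

\subsection{Matrix models}

For the Gaussian curve $x=z+1/z$, $y=(z-1/z)/2$, the form $y\,dx$ is odd under $z\mapsto1/z$ and has a non-zero residue. So the curve is not exact. By Theorem~\ref{t:main} and Remark~\ref{r:field}, the $1/N$ expansion of the resolvent is differentially transcendental at every transcendental $z$.

For an algebraic curve of positive genus, such as the curve of a model with several cuts, the same conclusion holds at all but countably many points, whatever the periods of $y\,dx$.

\subsection{Weil--Petersson volumes}

Mirzakhani's recursion is the topological recursion for $x=z^2$, with $y$ proportional to $\sin2\pi z$ \cite{EOwp}. The action is proportional to $\sin2\pi z-2\pi z\cos2\pi z$, which is not algebraic. By Theorem~\ref{t:obs}, the generating series of the Laplace transforms of the volumes $V_{g,1}$ is differentially transcendental for all but countably many $z$.

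\subsection{Hurwitz numbers}

Simple Hurwitz numbers correspond to $x=\log z-z$, $y=z$ \cite{EMS}. Here $S_a=f(z)-f(\sigma(z))$, with $f(z)=z-z^2/2$. If $S_a$ were algebraic, $\sigma$ would be too. Then $\sigma(z)-z=\log(\sigma(z)/z)$ would be a non-constant algebraic function with an algebraic exponential, which is impossible. So $\cW(z)$ is differentially transcendental at every transcendental $z$.

\subsection{Mirror curves}

Let $x=\log X$ and $y=\log Y$, with $X,Y$ meromorphic on $\Sigma$, and suppose that Definition~\ref{d:sc} is satisfied. For mirror curves, the $W_{g,1}$ generate open Gromov--Witten invariants of toric Calabi--Yau threefolds \cite{FLZ}.

The involution $\sigma$ is algebraic, and $\partial S_a=\log(Y(z)/Y(\sigma(z)))$ is a non-constant logarithm of an algebraic function. So $S_a\notin\Al$. By Theorem~\ref{t:obs}, the all-genus amplitude with one boundary satisfies no algebraic differential equation in the string coupling, for all but countably many positions of the brane.

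\begin{thebibliography}{ABDKS}

\bibitem[ADH]{ADH} B.~Adamczewski, T.~Dreyfus and C.~Hardouin, \emph{Hypertranscendence and linear difference equations}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[ABDKS]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Any topological recursion on a rational spectral curve is KP integrable}, arXiv:2406.07391.

\bibitem[BBE]{BBE} M.~Berg\`ere, G.~Borot and B.~Eynard, \emph{Rational differential systems, loop equations, and application to the $q$th reductions of KP}, Ann. Henri Poincar\'e \textbf{16} (2015).

\bibitem[BeE]{BeE} M.~Berg\`ere and B.~Eynard, \emph{Determinantal formulae and loop equations}, arXiv:0901.3273.

\bibitem[BoE]{BoE} G.~Borot and B.~Eynard, \emph{Geometry of spectral curves and all order dispersive integrable system}, SIGMA \textbf{8} (2012).

\bibitem[BEG]{BEG} G.~Borot, B.~Eynard and A.~Giacchetto, \emph{The factorial growth of topological recursion}, arXiv:2409.17838.

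\bibitem[BEO]{BEO} G.~Borot, B.~Eynard and N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. \textbf{9} (2015).

\bibitem[BE]{BE} V.~Bouchard and B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. \textbf{4} (2017), arXiv:1606.04498.

\bibitem[CS]{CS} P.~Cassidy and M.~Singer, \emph{Galois theory of parameterized differential equations and linear differential algebraic groups}, arXiv:math/0502396.

\bibitem[DOSS]{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. \textbf{328} (2014).

\bibitem[Ec]{Ec} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes}, Tome III, Publ. Math. Orsay, 1985.

\bibitem[Ey]{Ey} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. \textbf{8} (2014).

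\bibitem[EGGGL]{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori and D.~Lewa\'nski, \emph{Resurgent large genus asymptotics of intersection numbers}, arXiv:2309.03143.

\bibitem[EGMO]{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal and N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, arXiv:2106.04339.

\bibitem[EMS]{EMS} B.~Eynard, M.~Mulase and B.~Safnuk, \emph{The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz numbers}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[EO1]{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007).

\bibitem[EO2]{EOwp} B.~Eynard and N.~Orantin, \emph{Weil--Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models}, arXiv:0705.3600.

\bibitem[FLZ]{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. \textbf{33} (2020).

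\bibitem[FW]{FW} P.~Forrester and N.~Witte, \emph{Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII and the GUE}, Comm. Math. Phys. \textbf{219} (2001).

\bibitem[GJ]{GJ} I.~Goulden and D.~Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. \textbf{219} (2008).

\bibitem[HMO]{HMO} C.~Hardouin, A.~Minchenko and A.~Ovchinnikov, \emph{Calculating differential Galois groups of parametrized differential equations, with applications to hypertranscendence}, arXiv:1505.07068.

\bibitem[Ho]{Ho} O.~H\"older, \emph{\"Uber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887).

\bibitem[Ka]{Ka} N.~Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. \textbf{87} (1987).

\bibitem[Kol]{Kol} E.~Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968).

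\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem[KO]{KO} I.~Kostov and N.~Orantin, \emph{CFT and topological recursion}, J. High Energy Phys. \textbf{11} (2010), 056.

\bibitem[MS]{MS} M.~Manabe and P.~Su{\l}kowski, \emph{Quantum curves and conformal field theory}, arXiv:1512.05785.

\bibitem[Ok]{Ok} K.~Okamoto, \emph{Studies on the Painlev\'e equations III}, Math. Ann. \textbf{275} (1986).

\bibitem[PS]{PS} M.~van der Put and M.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[UW]{UW} H.~Umemura and H.~Watanabe, \emph{Solutions of the second and fourth Painlev\'e equations I}, Nagoya Math. J. \textbf{148} (1997).

\end{thebibliography}

\end{document}
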